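\documentclass[onecolumn,amsmath,amssymb,11pt]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Beyond the Gaussian approximation in systems with fast environments:\\ an exact $\tau$-leaping algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a statistically exact $\tau$-leaping algorithm for populations coupled to a fast environment with finitely many states. The switching rates may depend on the population. For system size $\Omega$ and time-scale separation $\lambda$, the algorithm needs $\OO(\sqrt\Omega)$ leaps per unit time on average, whatever the value of $\lambda$. Each leap costs $\OO(\log(2+\lambda/\sqrt\Omega))$ operations. By comparison, the $\tau$FE algorithm of Berr\'ios-Caro and Galla is approximate and takes of order $\lambda$ steps per unit time, and the cost bounds of the exact methods known to us are at least linear in $\Omega$ or in $\lambda$. The main ingredient is a reference environment whose transition probabilities, up to a factor close to one, lie below those of the true environment over arbitrarily long times. We also prove that any algorithm which learns the rates by evaluating them needs of order $\sqrt\Omega$ evaluations per unit time on the same class of models, even if a fixed error is allowed. The method is therefore optimal for this class up to the logarithm.
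\end{abstract}
\maketitle

\section{Introduction}

Many models in biology and chemistry describe discrete individuals whose reactions are modulated by a changing environment. A promoter switches a gene on and off, for example, or a nutrient comes and goes. The influence often runs both ways, as when a protein binds to the promoter of its own gene \cite{kepler}. Such models can rarely be solved, and much of what is known about them comes from simulation.

Two parameters determine the cost of a simulation. The system size $\Omega$ sets the number of reactions per unit time, and the time-scale separation $\lambda$ sets the number of environmental switches. The Gillespie algorithm \cite{gillespie77} executes every event, at a cost of order $\Omega+\lambda$ per unit time. Both contributions can be removed if one accepts an error. Reactions can be grouped by $\tau$-leaping \cite{gillespie01}, and the environment can be averaged out \cite{cao,nested,sun}. Averaging, however, removes the environmental noise.

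Berr\'ios-Caro and Galla \cite{tauFE}, building on Ref.~\cite{hufton}, restored part of this noise. Their $\tau$FE algorithm feeds clipped Gaussian rates into each leap. It involves three approximations: the time-averaged rates are taken to be Gaussian, the environment is taken to be stationary at the start of each leap, and the population is frozen during the leap. The accuracy is assessed numerically. With the time step $\Delta t\propto\lambda^{-1}$ used in Ref.~\cite{tauFE}, the cost is linear in $\lambda$.

Exact accelerations deal with one large parameter at a time. Fast switches can be eliminated by absorbing-chain methods \cite{novotny,athenes} or by marginalising over the environment \cite{zechner}. Each reaction in the population must then still be executed, so the cost is at least of order $\Omega$.

Other exact methods group the reactions \cite{mjolsness,berenbrink,petrack,solan}. The strongest guarantees known to us are the following two. Petrack and Doty \cite{petrack} simulate $N$ events among $\Omega$ molecules in expected time $N/\sqrt\Omega$, up to logarithms, when $N\ge\Omega^{5/4}$. Switches count as events, so this is linear in $\lambda$. Solan and Getz \cite{solan} bound the cost of a reaction with rate $\rho$ by a multiple of $(\rho\sum_k\rho_k^\pm/n_k)^{1/2}$, where $n_k$ are the copy numbers of the reactants and $\rho_k^\pm$ their turnover rates. This bound is stated for large copy numbers, and it is of order $\sqrt\Omega$ if there is no fast environment. For a single fast promoter the same expression is of order $\lambda$.

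Our objective is to obtain both savings together, with no error. We give an exact algorithm whose expected cost up to time $T$ is
\be\label{eq:main}
\OO\Big((1+T\sqrt\Omega)\,\log\big(2+\lambda/\sqrt\Omega\big)\Big),
\ee
and we show that the factor $T\sqrt\Omega$ cannot be improved in general. We call the algorithm $\tau$XE, for exact $\tau$-leaping with an environment. At $\lambda=\Omega$, for instance, the costs quoted above for $\tau$FE, for elimination of the switches and for Ref.~\cite{solan} are all of order $\Omega$, whereas Eq.~(\ref{eq:main}) is of order $\sqrt\Omega\log\Omega$. The latter order remains valid when $\lambda$ is any fixed power of $\Omega$.

The new element is the treatment of feedback. Every reaction changes the switching rates, and so affects a large number of later switches. We show that the combined effect can be accounted for by a single correction after about $\sqrt\Omega$ reactions, however fast the environment is.

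Section~\ref{sec:model} defines the models and explains the idea. The algorithm is constructed in Sec.~\ref{sec:construction}, and its accuracy and cost are stated in Sec.~\ref{sec:results}. Section~\ref{sec:applications} applies these results to the three models with discrete environments studied in Ref.~\cite{tauFE}. Section~\ref{sec:discussion} contains a discussion, and the proofs are in the Appendices. All results are analytical.

\section{Model setup and general principles of the algorithm}\label{sec:model}

\subsection{Model definitions and notation}

We use the setting of Ref.~\cite{tauFE}. The population is $\bn=(n_1,\dots,n_S)$ and the environment $\sigma$ has $M$ states. Reaction $r\in\{1,\dots,R\}$ has rate $R_{r,\sigma}(\bn)$ and changes $\bn$ by $\bnu_r$. The environment switches from $\sigma$ to $\sigma'$ with rate $\lambda A_{\sigma\to\sigma'}(\bn)$. The distribution $\Pi$ of the combined state obeys
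\begin{align}
\frac{\mathrm d}{\mathrm dt}\Pi(\bn,\sigma)={}&\sum_r\big[R_{r,\sigma}(\bn-\bnu_r)\Pi(\bn-\bnu_r,\sigma)-R_{r,\sigma}(\bn)\Pi(\bn,\sigma)\big]\nonumber\\
&+\lambda\sum_{\sigma'\ne\sigma}\big[A_{\sigma'\to\sigma}(\bn)\Pi(\bn,\sigma')-A_{\sigma\to\sigma'}(\bn)\Pi(\bn,\sigma)\big].\label{eq:master}
\end{align}
We allow any $\lambda>0$ and $\Omega\ge1$, and impose three conditions. Their constants are known to the algorithm and do not depend on $\lambda$ or $\Omega$.

\medskip\noindent
(C1) \emph{Size of the rates.} There are $a,b>0$ with $\sum_rR_{r,\sigma}(\bn)\le b\Omega$ and $\sum_{\sigma'\ne\sigma}A_{\sigma\to\sigma'}(\bn)\le a/2$.
\medskip

This lets us uniformise the process \cite{jensen,beentjes}. Write $u,v$ for environmental states, set $\Lambda=2b\Omega$, and define
\be
P_\bn(u,v)=\frac{A_{u\to v}(\bn)}{a}\quad(v\ne u),\qquad
p_\bn(u,r)=\frac{R_{r,u}(\bn)}{\Lambda}\quad(r\ge1).
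\ee
The remaining entries $P_\bn(u,u)$ and $p_\bn(u,0)$ are chosen so that all rows sum to one. They are at least $1/2$. The label $r=0$ is a null reaction, with $\bnu_0=0$.

Equation~(\ref{eq:master}) is then generated by two independent Poisson clocks. The \emph{environment clock} has rate $\lambda a$, and at each of its ticks $\sigma$ takes a step with the matrix $P_\bn$. The \emph{population clock} has rate $\Lambda$, and at each of its ticks a reaction is drawn from $p_\bn(\sigma,\cdot)$ and executed.

\medskip\noindent
(C2) \emph{Lipschitz rates.} A single reaction changes each entry of $P_\bn$ and $p_\bn$ by at most $\ell/\Omega$.

\medskip\noindent
(C3) \emph{Loss of memory.} There are a state $o$, an integer $m\ge1$ and $\gamma\in(0,1]$ such that $P_\bn^m(u,o)\ge\gamma$ for all $u$ and $\bn$.
\medskip

Condition (C2) holds if $R_{r,\sigma}/\Omega$ and $A_{\sigma\to\sigma'}$ are Lipschitz functions of $\bn/\Omega$. Condition (C3) holds if every state is connected to $o$ by switches whose rates are bounded away from zero. All other rates may vanish, and copy numbers need not be large. Unbounded rates are treated in Sec.~\ref{sec:local}.

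A \emph{rate evaluation} returns all rates at one value of $\bn$. An \emph{operation} is an elementary operation on real numbers, or the generation of one uniform, exponential, gamma, beta, binomial or Poisson variable. These variables can be generated in expected time bounded uniformly in their parameters \cite{devroye}. As for the Gillespie algorithm, exactness refers to ideal real arithmetic.

\subsection{General principles of exact leaping in fast environments}

During a leap of $w$ reactions the entries of $P_\bn$ and $p_\bn$ change by $\OO(w/\Omega)$. One could leap with lower bounds for the rates, and execute the events due to the remainder one by one. There are then about $\Omega/w$ leaps, $w$ residual reactions and $\lambda w/\Omega$ residual switches per unit time. No choice of $w$ brings the total below order $\sqrt{\Omega+\lambda}$.

For large $\lambda$ most residual switches do not matter, because the environment forgets them before the next reaction. We therefore work with \emph{cycles}. A cycle runs from one tick of the population clock to the next, and includes the reaction at its end. Suppose it starts in state $(\bn,u)$ and contains $j$ ticks of the environment clock. It then ends in environment $v$ and with reaction $r$ with probability
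\be\label{eq:Q}
Q^{\bn}_j(u;v,r)=P_\bn^j(u,v)\,p_\bn(v,r).
\ee
We will write this as a mixture of a kernel which stays fixed during the leap and a remainder of weight $\varepsilon=\OO(w/\Omega)$. The weight is the same for every $j$, and so it does not depend on $\lambda$.

\section{Construction of the $\tau$XE algorithm}\label{sec:construction}

\subsection{Preliminary analysis of the environmental process}

The parameters of a leap are
\be\label{eq:c}
c=\max\Big\{1,\ \ell\Big(4R+\frac{3Mm^2}{\gamma^3}\Big)\Big\},\qquad w=\big\lceil\sqrt{\Omega/c}\,\big\rceil,
\ee
\be\label{eq:par}
d=\frac{\ell(w-1)}{\Omega},\qquad \varepsilon=\frac{c(w-1)}{\Omega},\qquad h=\frac{w}{2\Lambda}.
\ee
A leap will contain at most $w$ cycles and last at most a time $h$. We have $\varepsilon\le\sqrt{c/\Omega}$. Also $\varepsilon<1$, since either $w=1$ or $\Omega>c$.

Let $\bn$ be the population at the start of the leap, and let $B$ be the set of populations reachable from $\bn$ in at most $w-1$ reactions. The first $w$ cycles all start in $B$. By (C2) the matrix
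\be
\underline P(u,v)=\max\{P_\bn(u,v)-d,\,0\}
\ee
is an entrywise lower bound for $P_{\bn'}$ at every $\bn'\in B$.

Neither $\underline P$ nor $P_\bn$ can serve as the fixed kernel. The matrix $\underline P$ loses probability at each step, and this loss accumulates over a long cycle. The matrix $P_\bn$ may allow switches which are impossible elsewhere in $B$. We instead condition $\underline P$ on returning to $o$, and put the lost probability into a loop at $o$.

Let $Z$ be $\underline P$ with column $o$ set to zero, and let $\mathbf 1$ be the vector of ones. Define
\be\label{eq:g}
\mathbf e=(I-Z)^{-1}(\mathbf 1-\underline P\mathbf 1),\qquad g_o=1,\qquad g_u=1-e_u\quad(u\ne o).
\ee
Thus $e_u$ is the probability lost between $u$ and the next visit to $o$. The \emph{reference environment} has the transition matrix
\be\label{eq:Phat}
\widehat P(u,v)=\underline P(u,v)\,\frac{g_v}{g_u}+e_o\,\delta_{u,o}\,\delta_{v,o}.
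\ee

\begin{lemma}\label{lem:ref}
The matrix $\widehat P$ is well defined and stochastic. For all $\bn'\in B$, all $u,v$ and all $j\ge0$,
\be\label{eq:minor}
P_{\bn'}^j(u,v)\ \ge\ \Big(1-\frac{3Mm^2}{\gamma^3}\,d\Big)\,\widehat P^j(u,v).
\ee
\end{lemma}

The proof is in Appendix~\ref{app:ref}. The first term in Eq.~(\ref{eq:Phat}) is a Doob transform. Additive perturbation bounds uniform in $j$ are well known \cite{mitrophanov}. Relative bounds for the stationary distribution have been obtained from hitting probabilities of a common substochastic lower bound \cite{thiede}. What we need, and what Eq.~(\ref{eq:minor}) provides, is a relative bound on every entry of every power, including entries which are arbitrarily small.

\subsection{Regular and irregular cycles}

The reference probabilities for the reactions are
\be\label{eq:phat}
\widehat p(u,r)=\max\{p_\bn(u,r)-d,\,0\}\quad(r\ge1),\qquad \widehat p(u,0)=1-\sum_{r\ge1}\widehat p(u,r)\ge\frac12 .
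\ee
For $\bn'\in B$ and $r\ge1$ we have $\widehat p(u,r)\le p_{\bn'}(u,r)\le\widehat p(u,r)+2d$. It follows that
\[
p_{\bn'}(u,0)\ge\widehat p(u,0)-2Rd\ge(1-4Rd)\,\widehat p(u,0).
\]
Set $\widehat Q_j(u;v,r)=\widehat P^j(u,v)\,\widehat p(v,r)$. Together with Lemma~\ref{lem:ref}, these inequalities give
\be\label{eq:dom}
Q_j^{\bn'}\ge(1-\varepsilon)\,\widehat Q_j\qquad\text{for all }\bn'\in B\text{ and }j\ge0 .
\ee
For $\varepsilon>0$ the remainder
\be\label{eq:res}
\widetilde Q_j^{\bn'}=\varepsilon^{-1}\big[Q_j^{\bn'}-(1-\varepsilon)\widehat Q_j\big]
\ee
is therefore a probability kernel.

We can now regard each cycle as \emph{regular} with probability $1-\varepsilon$, in which case it follows $\widehat Q_j$. Otherwise it is \emph{irregular} and follows $\widetilde Q_j^{\bn'}$. This is the splitting technique of Nummelin \cite{nummelin}. We use the same two words for the ticks which end the cycles. Regular cycles do not depend on the current population, so a run of them can be executed at once.

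\subsection{Exact time-averaged reaction rates}

Regular ticks occur with rate $\mu=(1-\varepsilon)\Lambda$. Suppose that the reference environment, driven by the environment clock, spends a time $L_u$ in state $u$ during an interval of length $s$. Given its path, the numbers of regular reactions are independent Poisson variables with means $s\overline R_r$, where
\be\label{eq:Rbar}
\overline R_r=\frac{\mu}{s}\sum_uL_u\,\widehat p(u,r),\qquad r=0,\dots,R.
\ee
These are the counterparts of the random rates which $\tau$FE approximates by Gaussian variables. They can be drawn exactly.

\begin{lemma}\label{lem:occ}
For any initial state, the occupation times $L_u$ and the final state of the reference environment can be sampled jointly in $\OO(M^3\log(2+\lambda as))$ expected operations.
\end{lemma}

The procedure is given in Appendix~\ref{app:occ}. It combines bisection of Markov bridges \cite{asmussen} with the idea of sampling transition counts in place of paths \cite{athenes}.

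\subsection{Description of the algorithm}

The $\tau$XE algorithm with end time $T$ consists of the following steps.
\begin{enumerate}
\item Set $(\bn,\sigma)$ to the initial state, and $t=0$.

\item Evaluate the rates at $\bn$. Compute $\widehat P$ and $\widehat p$ from Eqs.~(\ref{eq:Phat}) and (\ref{eq:phat}).

\item Draw independent exponential variables $E$ and $U$ with rates $\varepsilon\Lambda$ and $\mu$ (take $E=\infty$ if $\varepsilon=0$). Set
\[
\tau=\min\{E,h,T-t\},\qquad s=\max\{\tau-U,0\}.
\]
Here $E$ is the time of the first irregular tick. If $s>0$, it is the time of the last regular tick before $\tau$.

\item \emph{Leap.} If $s=0$, set $\sigma_1=\sigma$ and $k_0=\dots=k_R=0$. Otherwise:

(i) Draw the $L_u$ and the final state $\sigma_1$ for an interval of length $s$, starting from $\sigma$.

(ii) Draw independent Poisson numbers $k_0,\dots,k_R$ with means $s\overline R_r$.

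(iii) Draw one further reaction from $\widehat p(\sigma_1,\cdot)$ and increase its count by one.

In both cases set $K=k_0+\dots+k_R$.

\item \emph{Correction, if $K<w$.} Evaluate the rates at $\bn_1=\bn+\sum_rk_r\bnu_r$. Draw a Poisson number $J$ with mean $\lambda a(\tau-s)$. If $\tau=E$, draw $(v,r)$ from $\widetilde Q_J^{\bn_1}(\sigma_1;\cdot,\cdot)$. Otherwise draw $v$ from $P_{\bn_1}^J(\sigma_1,\cdot)$ and set $r=0$. Replace $(\bn,\sigma,t)$ by $(\bn_1+\bnu_r,v,t+\tau)$.

\item \emph{Overflow, if $K\ge w$.} Discard everything from step 4 except $K$. Generate the $w$ smallest of $K$ independent uniform points in $(0,\tau)$, written $s_1<\dots<s_w$, and put $s_0=0$. For $i=1,\dots,w$, draw a Poisson number $J$ with mean $\lambda a(s_i-s_{i-1})$, draw $(v,r)$ from $\widehat Q_J(\sigma;\cdot,\cdot)$, and replace $(\bn,\sigma)$ by $(\bn+\bnu_r,v)$. Then increase $t$ by $s_w$.

\item If $t<T$, return to step 2. Otherwise output $(\bn,\sigma)$.
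\end{enumerate}
Matrix powers are computed by repeated squaring. We call one pass through steps 2--6 an iteration.

\section{Accuracy and computing cost}\label{sec:results}

\subsection{Exactness and upper bound on the cost}

\begin{theorem}\label{th:exact}
Assume (C1)--(C3). For all $\lambda>0$ and $\Omega\ge1$, the successive values of $(\bn,\sigma,t)$ have the law of the process in Eq.~(\ref{eq:master}), observed at an increasing sequence of stopping times. The last of these times is $T$, so the output is an exact sample of $(\bn(T),\sigma(T))$.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. In particular the algorithm never produces an impossible state, such as a negative copy number. Joint distributions at several times are obtained by restarting it at each of them.

\begin{theorem}\label{th:cost}
Assume (C1)--(C3). The number $N_{\rm it}$ of iterations satisfies
\be\label{eq:Nit}
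\avg{N_{\rm it}}\le1+8bT\sqrt{c\,\Omega}
\ee
for every $\lambda$. Each iteration uses at most two rate evaluations, and on average
\be\label{eq:ops}
\OO\Big((M^3+MR+RS)\,\log\Big(2+\frac{a\lambda}{b\sqrt\Omega}\Big)\Big)
\ee
further operations. The total expected cost is as in Eq.~(\ref{eq:main}).
\end{theorem}

The proof is in Appendix~\ref{app:cost}.

\subsection{Lower bound on the cost}

Consider now any randomised algorithm which obtains the rates only through rate evaluations. It may choose these adaptively, and it is given all other data of the model. We call it \emph{accurate} on a class of models if, for each of them, its output is within total variation distance $1/8$ of the law of $(\bn(T),\sigma(T))$.

\begin{theorem}\label{th:lower}
Let $\Omega$ be a positive integer with $\Omega T\ge32$. Consider the models with $S=R=M=2$ which satisfy (C1)--(C3) with $a=b=2$, $\ell=m=1$ and $\gamma=1/2$.

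(i) For every $\lambda$, an algorithm which is accurate on this class needs on average at least
\be
\frac18\Big\lfloor\frac{\Omega T}{4\lceil\sqrt\Omega\rceil}\Big\rfloor
\ee
rate evaluations on one of these models.

(ii) If (C3) is dropped from the definition of the class and $\lambda\ge\Omega^2$, the bound becomes $\frac18\lfloor\Omega T/2\rfloor$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. By part (i), the number of rate evaluations made by $\tau$XE is optimal up to a constant factor, even among approximate methods. By part (ii), a sublinear cost for all $\lambda$ is impossible without some condition such as (C3).

\subsection{Unbounded rates and first-passage times}\label{sec:local}

An iteration uses (C1)--(C3) only on $B$, and $w\le\lceil\sqrt\Omega\rceil$. The constants may therefore be chosen afresh in each iteration, provided they are valid within $\lceil\sqrt\Omega\rceil$ reactions of the current population. Appendix~\ref{app:cost} shows that, for a non-explosive process, Eq.~(\ref{eq:Nit}) then becomes
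\be\label{eq:local}
\avg{N_{\rm it}}\le1+8T\sqrt\Omega\,\Big\langle\sup_{t\le T}\,b(\bn(t))\sqrt{c(\bn(t))}\Big\rangle .
\ee
Theorem~\ref{th:exact} continues to hold whenever the right-hand side is finite.

One may also use a smaller $w\ge1$ in any iteration, with $d$, $\varepsilon$ and $h$ still given by Eq.~(\ref{eq:par}). If $w$ is chosen so that $B$ avoids a target set of populations, that set can only be entered at the very end of an iteration. First-passage and extinction times are then sampled exactly. The cost in this case depends on the time spent close to the target.

\section{Application to models with discrete environmental states}\label{sec:applications}

We now check that the results cover the three discrete examples of Ref.~\cite{tauFE}. Their rates are polynomials in $\bn$, and (C3) is verified below. The local constants can thus be chosen to grow at most polynomially in $|\bn|/\Omega$, where $|\bn|=\sum_in_i$.

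In each model $|\bn|$ increases in unit steps, at a rate of at most $C(\Omega+|\bn|)$ for some constant $C$. It is therefore dominated by a linear birth process with immigration. For fixed $T$ and $|\bn(0)|=\OO(\Omega)$, all moments of $\sup_{t\le T}|\bn(t)|/\Omega$ are then bounded uniformly in $\lambda$ and $\Omega$. Hence all three models are simulated exactly at the cost in Eq.~(\ref{eq:main}), with a constant that may depend on $T$.

The proofs of Theorems~\ref{th:exact} and \ref{th:cost} use the reference environment only through Eq.~(\ref{eq:dom}). In the first two examples a different choice of $\widehat P$ gives a much smaller $c$.

\subsection{Genetic circuit: two environments with feedback}

Let $\alpha=P_{\bn'}(0,1)$ and $\beta=P_{\bn'}(1,0)$. Suppose that $\alpha\in[\alpha_-,\alpha_+]$ and $\beta\in[\beta_-,\beta_+]$ on $B$, where both intervals lie in $[0,1/2]$ and $\alpha_-+\beta_->0$. Take
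\be\label{eq:two}
\vartheta=\frac{\alpha_-+\beta_-}{\alpha_++\beta_+},\qquad \widehat P(0,1)=\frac{\alpha_-}{\vartheta},\qquad \widehat P(1,0)=\frac{\beta_-}{\vartheta}.
\ee
Then $P_{\bn'}^j\ge\vartheta\widehat P^j$ for all $j$ (Appendix~\ref{app:two}).

In the activator-titration circuit the promoter is bound with rate $\lambda\kappa_Yn_X/\Omega$ and released with rate $\lambda\theta_Y$. The constant release rate gives (C3). Each reaction changes $n_X$ by at most one, so
\be
1-\vartheta\le\frac{2\kappa_Y}{\theta_Y}\,\frac{w-1}{\Omega}.
\ee
The term $3\ell Mm^2/\gamma^3$ in Eq.~(\ref{eq:c}) can therefore be replaced by $2\kappa_Y/\theta_Y$. This equals $4$ for the parameters of Ref.~\cite{tauFE}. The bound remains valid at $n_X=0$, where binding stops altogether.

\subsection{Birth-death process: three environments without feedback}

Here the environment cycles through three states with constant rates. We can take $\widehat P=P_\bn$ and $c=\max\{1,4R\ell\}$. The same choice works for any environment which is independent of the population, and (C3) is then not needed.

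\subsection{Bimodal genetic switch: three environments with feedback}

The promoter carries $\sigma=0,1$ or $2$ proteins. Binding has rate $\lambda k_+n_P/\Omega$ and unbinding has rate $\lambda k_-$. Condition (C3) holds with $o=0$, $m=2$ and $\gamma=(k_-/a)^2$, so the general construction applies. If bound proteins are to be removed from the free pool, we let $n_P$ count all proteins and replace it by $\max\{n_P-\sigma,0\}$ in the rates. The model then still has the form of Eq.~(\ref{eq:master}).

\section{Discussion and conclusions}\label{sec:discussion}

The $\tau$XE algorithm keeps the basic structure of $\tau$FE: random time-averaged rates are drawn, and a Poissonian leap is made with them. The three approximations of $\tau$FE are removed. The averaged rates have their exact distribution, the environmental state is carried from one leap to the next, and one irregular cycle compensates for freezing the population. There is no requirement that $\lambda$ be large, and no time step has to be tuned against an error. The number of leaps is bounded independently of $\lambda$, and its growth with $\Omega$ is optimal.

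The results have limits. We have not implemented the algorithm, and the comparison with other methods concerns scaling and not measured running times. The general constant in Eq.~(\ref{eq:c}) can be large. For $\Omega\le c$ the algorithm treats one cycle at a time and only saves on the switches. The cost of $\tau$FE does not grow with $\Omega$, so it remains the cheaper method for $\lambda\ll\sqrt\Omega$ if its error is acceptable.

Two questions remain open. Theorem~\ref{th:lower} concerns general Lipschitz rates, and it does not exclude faster methods which exploit a special form such as mass action. Further, we have only treated environments with finitely many states. A continuous environment can be discretised as in Ref.~\cite{tauFE}. The algorithm then adds no error to that of the discretisation, but its cost grows with the number of states. Exact leaping in a general continuous environment would need replacements for both of our lemmas.

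\appendix

\section{The reference environment}\label{app:ref}

We prove Lemma~\ref{lem:ref}. Fix $\bn'\in B$ and write $P=P_{\bn'}$, so that $P\ge\underline P$. If $d=0$ then $\widehat P=P$, so assume $d>0$. Set $\kappa=Mdm/\gamma$, and note that $3\kappa\le\varepsilon<1$.

\medskip\noindent\emph{The matrix $\widehat P$ is stochastic.}
The entries of $\mathbf 1-\underline P\mathbf 1$ lie in $[0,Md]$. A row sum of $Z^i$ is at most the probability that the chain $P$ avoids $o$ at steps $1,\dots,i$. By (C3) this is at most $(1-\gamma)^{\lfloor i/m\rfloor}$, and
\be\label{eq:geom}
\sum_{i\ge0}(1-\gamma)^{\lfloor i/m\rfloor}=\frac m\gamma .
\ee
Hence $(I-Z)^{-1}=\sum_iZ^i$ exists, $0\le e_u\le\kappa$, and $1-\kappa\le g_u\le1$. The equation $\mathbf e=\mathbf 1-\underline P\mathbf 1+Z\mathbf e$ reads
\[
\sum_v\underline P(u,v)g_v=1-e_u .
\]
Every row of Eq.~(\ref{eq:Phat}) therefore sums to one.

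\medskip\noindent\emph{Return probabilities.}
For $(u,v)\ne(o,o)$ we have $\widehat P(u,v)\le P(u,v)/(1-\kappa)$. Since $P(o,o)\ge1/2$, we also have $\widehat P(o,o)\le P(o,o)+\kappa\le(1+2\kappa)P(o,o)$. Thus $P\ge(1-2\kappa)\widehat P$. For $k\le m$ this gives $P^k(o,o)\ge(1-2\kappa m)\widehat P^k(o,o)$.

For $k>m$ write $P=(1-2\kappa)\widehat P+2\kappa W$, where $W$ is stochastic. Then
\be\label{eq:tele}
\widehat P^k-P^k=2\kappa\sum_{i=0}^{k-1}\widehat P^{\,k-1-i}(\widehat P-W)P^i .
\ee
By (C3), multiplication by $P^m$ reduces the range (maximum minus minimum) of a column vector to at most $1-\gamma$ times its value. Column $o$ of $P^i$ thus has range at most $(1-\gamma)^{\lfloor i/m\rfloor}$. A difference of two stochastic matrices maps this column to a vector whose entries are bounded in modulus by that range. Equations~(\ref{eq:geom}) and (\ref{eq:tele}) now give
\[
\widehat P^k(o,o)\le P^k(o,o)+\frac{2\kappa m}{\gamma}\le\Big(1+\frac{2\kappa m}{\gamma^2}\Big)P^k(o,o).
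\]
The second inequality uses $P^k(o,o)\ge\gamma$, which follows from (C3) for $k\ge m$. Combining the two cases,
\be\label{eq:return}
P^k(o,o)\ge\Big(1-\frac{2\kappa m}{\gamma^2}\Big)\widehat P^k(o,o)\qquad\text{for all }k\ge0 .
\ee

\medskip\noindent\emph{General entries.}
Consider a path from $x$ to $y$ with no step $o\to o$. The factors $g$ telescope, so its weight under $\widehat P$ is $g_y/g_x$ times its weight under $\underline P$. This is at most $g_y/g_x$ times its weight under $P$.

Now split the paths of length $j$ from $u$ to $v$ into two classes. A path which never visits $o$ has $P$-weight at least $1-\kappa$ times its $\widehat P$-weight. Cut each of the other paths at its first and last visits to $o$, and fix the times of these visits.
\begin{itemize}
\item The initial piece has $P$-weight at least $g_u\ge1-\kappa$ times its $\widehat P$-weight.
\item The final piece has $P$-weight at least $1/g_v\ge1$ times its $\widehat P$-weight.
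\item The middle pieces sum to a return probability, to which Eq.~(\ref{eq:return}) applies.
\end{itemize}
Summing over both classes,
\[
P^j(u,v)\ge(1-\kappa)\Big(1-\frac{2\kappa m}{\gamma^2}\Big)\widehat P^j(u,v)\ge\Big(1-\frac{3\kappa m}{\gamma^2}\Big)\widehat P^j(u,v),
\]
which is Eq.~(\ref{eq:minor}).

\section{Sampling the occupation times}\label{app:occ}

We prove Lemma~\ref{lem:occ}. Draw the number $N$ of environment ticks, a Poisson variable with mean $\lambda as$. If $N=0$ the environment stays in its initial state. Otherwise let $i_*=\lfloor\log_2N\rfloor$ and compute $F_i=\widehat P^{\,2^i}$ for $i\le i_*$ by squaring.

Start with an $M\times M$ matrix of counts $C=0$, and with $z$ equal to the initial state. For $i=i_*,\dots,0$ carry out the following two steps.
\begin{enumerate}
\item[(a)] If binary digit $i$ of $N$ is one, draw $z'$ from $F_i(z,\cdot)$, add one to $C_{zz'}$, and set $z=z'$.
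\item[(b)] If $i>0$, split each non-zero $C_{uv}$ multinomially into numbers $C_{uyv}$, with probabilities
\be\label{eq:bridge}
\frac{F_{i-1}(u,y)\,F_{i-1}(y,v)}{F_i(u,v)} .
\ee
Then replace every $C_{uv}$ by $\sum_y(C_{uvy}+C_{yuv})$.
\end{enumerate}

After step (a), the pair $(C,z)$ has the law of the transition counts and final state of the chain $\widehat P$, observed at the multiples of $2^i$ not exceeding $N$. This follows by downward induction on $i$. Given those observations, the midpoints of the segments between them are independent, and the midpoint of a segment from $u$ to $v$ has the law in Eq.~(\ref{eq:bridge}). Step (b) thus gives the counts at half the spacing, and the next step (a) appends one more segment if required.

At the end, $z$ is the final state, and $V_u=\sum_vC_{uv}+\delta_{u,z}$ counts the visits to $u$. Given $N$, the $N+1$ gaps defined by the ticks are independent of the chain. They have the law of independent exponential variables rescaled to sum to $s$. Hence
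\be
L_u=s\,G_u\Big/\sum_vG_v ,
\ee
with independent gamma variables $G_u$ of shape $V_u$ (and $G_u=0$ if $V_u=0$). Each level costs $\OO(M^3)$ operations, and $\avg{\log(2+N)}\le\log(2+\lambda as)$ by concavity.

\section{Exactness of the algorithm}\label{app:exact}

We prove Theorem~\ref{th:exact}. Consider one iteration, measure time from its start, and put $H=\min\{h,T-t\}$. Construct the true process from the two clocks, with the first cycle starting at time zero.

\medskip\noindent\emph{Marking the true process.}
We mark the cycles retrospectively, as in Ref.~\cite{mykland}. Suppose one of the first $w$ cycles starts at $(\bn',u)$, contains $j$ environment ticks and has outcome $(v,r)$. Using a fresh random number, call it regular with probability
\[
(1-\varepsilon)\,\widehat Q_j(u;v,r)\big/Q_j^{\bn'}(u;v,r),
\]
and irregular otherwise. This ratio is at most one by Eq.~(\ref{eq:dom}), because $\bn'\in B$. Later cycles are called irregular independently with probability $\varepsilon$.

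Condition on both clocks and on all earlier marks and outcomes. For each of the first $w$ cycles, the probability of being regular with outcome $(v,r)$ is then $(1-\varepsilon)\widehat Q_j(u;v,r)$. The probability of being irregular with that outcome is $\varepsilon\widetilde Q_j^{\bn'}(u;v,r)$. Multiplying over cycles gives two facts.
\begin{enumerate}
\item[(i)] The marks are independent of each other and of the clocks. Regular ticks, irregular ticks and environment ticks form independent Poisson processes with rates $\mu$, $\varepsilon\Lambda$ and $\lambda a$.
\item[(ii)] Given the clocks and the marks, the first $w$ outcomes are generated in turn by $\widehat Q$ or $\widetilde Q$, according to the mark.
\end{enumerate}
Let $D$ be the earliest of the first irregular tick, the $w$-th population tick and $H$. It is a stopping time for the marked process. The marks use only the past of the process and independent random numbers, so the strong Markov property holds at $D$. We show that an iteration returns $(\bn(D),\sigma(D),D)$ in law.

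\medskip\noindent\emph{Steps 3 and 4.}
By (i), the first irregular tick has the law of $E$. Given $\tau=\min\{E,H\}$, reversing time in the regular clock shows that its last tick before $\tau$ has the law of $s$, where $s=0$ means that there is none. Given $s>0$, the earlier regular ticks form a Poisson process with rate $\mu$ on $(0,s)$. Let $K$ be the number of regular ticks before $\tau$.

On the same clocks, consider the process which uses $\widehat P$ at environment ticks and $\widehat p$ at regular ticks. By (ii), its first $\min\{K,w\}$ outcomes have the same conditional law as those of the true process. Its environment is independent of the population clock. Given the environmental path, the marking theorem for Poisson processes shows that its reaction counts on $(0,s)$ are independent Poisson variables with means $s\overline R_r$. The tick at $s$ adds one reaction drawn from $\widehat p(\sigma_1,\cdot)$. Steps 3 and 4 thus sample the correct joint law for this reference process.

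\medskip\noindent\emph{The case $K<w$.}
Here $D=\tau$, and the true state at time $s$ may be identified with $(\bn_1,\sigma_1)$, where $\bn_1\in B$. Given $s$ and $\tau$, the number $J$ of environment ticks in $(s,\tau)$ is Poissonian with mean $\lambda a(\tau-s)$, independently of the leap. If $\tau=E$, the last cycle is irregular and follows $\widetilde Q_J^{\bn_1}$. If $\tau=H$, the last cycle is unfinished. Nothing we have conditioned on involves its mark, so the environment follows $P_{\bn_1}^J$. This is step 5.

\medskip\noindent\emph{The case $K\ge w$.}
Here $D$ is the $w$-th tick, and the first $w$ cycles are regular. The pair $(\tau,K)$ has the correct law. Given this pair, the regular ticks are $K$ independent uniform points in $(0,\tau)$, and the law of the environment clock is unchanged. Step 6 therefore samples $(\bn(D),\sigma(D),D)$ from its conditional law given $(\tau,K)$.

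\medskip
The strong Markov property and induction extend this to all iterations. Appendix~\ref{app:cost} shows that $T$ is reached after finitely many iterations almost surely, which completes the proof.

\section{Cost of the algorithm}\label{app:cost}

\noindent\emph{Number of iterations.}
Condition on the start of an iteration, and let $D\le h$ be its duration. It ends at an irregular tick, at the $w$-th tick, at $D=h$, or at the end time $T$. By optional stopping, the mean numbers of irregular ticks and of all population ticks in $(0,D]$ are $\varepsilon\Lambda\avg D$ and $\Lambda\avg D$. The first three possibilities thus have probabilities at most $\varepsilon\Lambda\avg D$, $\Lambda\avg D/w$ and $\avg D/h=2\Lambda\avg D/w$. Since $\varepsilon\le\sqrt{c/\Omega}$ and $w\ge\sqrt{\Omega/c}$,
\be\label{eq:one}
1\le\Pr(\text{the iteration ends at }T)+8b\sqrt{c\,\Omega}\,\avg D .
\ee
Sum this over the iterations which are executed and take the average. At most one iteration ends at $T$, and the durations add up to at most $T$. This gives Eq.~(\ref{eq:Nit}). If the constants depend on the starting population, the same sum gives Eq.~(\ref{eq:local}).

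\medskip\noindent\emph{Work per iteration.}
Rates are evaluated only in steps 2 and 5. Let $\chi=(M^3+MR+RS)\log(2+\lambda ah)$. By Lemma~\ref{lem:occ} and repeated squaring, steps 2--5 take $\OO(\chi)$ expected operations.

In step 6 the points $s_i$ can be generated in order, with one beta variable each. This step then takes $\OO(w\chi)$ expected operations when it occurs. Given $\tau$, the number $K$ is Poissonian with mean $\mu\tau\le w/2$. Hence
\be
w\Pr(K\ge w)\le w\,2^{-w}\avg{2^K}\le w\,(\sqrt{\mathrm e}/2)^w<2 ,
\ee
and step 6 also contributes $\OO(\chi)$ on average. Finally $w\le2\sqrt\Omega$ gives $\lambda ah\le a\lambda/(2b\sqrt\Omega)$, which proves Eq.~(\ref{eq:ops}).

These estimates hold conditionally on all earlier iterations. Multiplying Eq.~(\ref{eq:one}) by $\chi$ before summing therefore bounds the total work, also when the constants depend on the population.

\section{Lower bounds}\label{app:lower}

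We prove Theorem~\ref{th:lower} with bump functions, a standard device in the complexity theory of numerical problems \cite{novak}.

Take two species $X$ and $Y$, both initially absent. Particles of type $X$ are produced with constant rate $\Omega$, so $n_X(T)$ is Poissonian. By Chebyshev's inequality,
\be\label{eq:cheb}
\Pr\big(n_X(T)<\Omega T/2\big)\le\frac4{\Omega T}\le\frac18 .
\ee

\medskip\noindent\emph{Part (i).}
Let $A_{0\to1}=A_{1\to0}=1$ and $q=\lceil\sqrt\Omega\rceil\le\Omega$. In model $0$ the production rate of $Y$ is zero. In model $k$, for $1\le k\le k_*=\lfloor\Omega T/(4q)\rfloor$, it is
\be
\phi_k(n_X)=\max\{q-|n_X-(2k-1)q|,\,0\}.
\ee
All these models belong to the class. The $\phi_k$ have disjoint supports, contained in $(0,\Omega T/2)$, and $\sum_x\phi_k(x)=q^2\ge\Omega$. The probability that $n_X$ crosses the support of $\phi_k$ with no $Y$ being produced is
\[
\prod_x\frac{\Omega}{\Omega+\phi_k(x)}\le\frac1{1+q^2/\Omega}\le\frac12 .
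\]
By Eq.~(\ref{eq:cheb}), the event $n_Y(T)\ge1$ has probability at least $3/8$ in model $k$. It has probability zero in model $0$. For an accurate algorithm, the probabilities of returning this event in the two models differ by at least $1/8$.

Run the algorithm on models $0$ and $k$ with the same random numbers. The two runs agree unless the run on model $0$ evaluates the rates at a state with $n_X$ in the support of $\phi_k$. It must therefore do so with probability at least $1/8$. The supports are disjoint, so the mean number of evaluations on model $0$ is at least $k_*/8$.

\medskip\noindent\emph{Part (ii).}
Now no $Y$ is produced, the environment starts in state $0$, and $A_{1\to0}=0$. In the base model $A_{0\to1}=0$. In model $k$, for $0\le k<\lfloor\Omega T/2\rfloor$, let $A_{0\to1}=1/\Omega$ if $n_X=k$, and zero otherwise. Conditions (C1) and (C2) hold. For $\lambda\ge\Omega^2$ a switch occurs while $n_X=k$ with probability $\lambda/(\lambda+\Omega^2)\ge1/2$. The previous argument, applied to the event $\sigma(T)=1$, gives at least $\lfloor\Omega T/2\rfloor/8$ evaluations.

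\section{Further details for two environmental states}\label{app:two}

Let $P=P_{\bn'}$, $\xi=\alpha+\beta$ and $\widehat\xi=\alpha_++\beta_+$, so that $0<\xi\le\widehat\xi\le1$. The two switching probabilities in Eq.~(\ref{eq:two}) sum to $\widehat\xi$, so they define a stochastic matrix $\widehat P$. The explicit formulae for the powers of a two-state matrix give
\begin{align*}
P^j(0,1)&=\alpha\sum_{i<j}(1-\xi)^i\ \ge\ \alpha_-\sum_{i<j}(1-\widehat\xi\,)^i=\vartheta\,\widehat P^j(0,1),\\
P^j(0,0)&=\frac{\beta+\alpha(1-\xi)^j}{\xi}\ \ge\ \frac{\beta_-+\alpha_-(1-\widehat\xi\,)^j}{\widehat\xi}=\vartheta\,\widehat P^j(0,0).
\end{align*}
The second row follows by exchanging the two states.

\begin{thebibliography}{99}
\bibitem{kepler} T. B. Kepler and T. C. Elston, Biophys. J. \textbf{81}, 3116 (2001).
\bibitem{gillespie77} D. T. Gillespie, J. Phys. Chem. \textbf{81}, 2340 (1977).
\bibitem{gillespie01} D. T. Gillespie, J. Chem. Phys. \textbf{115}, 1716 (2001).
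\bibitem{cao} Y. Cao, D. T. Gillespie, and L. R. Petzold, J. Chem. Phys. \textbf{122}, 014116 (2005).
\bibitem{nested} W. E, D. Liu, and E. Vanden-Eijnden, J. Chem. Phys. \textbf{123}, 194107 (2005).
\bibitem{sun} X. Sun, M. Ye, and Z. Zhang, \emph{Numerical approximation for stochastic differential equations with state-dependent fast switching}, arXiv:2609.18541 (2026).
\bibitem{tauFE} E. Berr\'ios-Caro and T. Galla, \emph{Beyond the adiabatic limit in systems with fast environments: a $\tau$-leaping algorithm}, arXiv:2011.10748 (2020).
\bibitem{hufton} P. G. Hufton, Y. T. Lin, and T. Galla, Phys. Rev. E \textbf{99}, 032121 (2019); see also arXiv:1803.02941.
\bibitem{novotny} M. A. Novotny, Phys. Rev. Lett. \textbf{74}, 1 (1995).
\bibitem{athenes} M. Ath\`enes and V. V. Bulatov, Phys. Rev. Lett. \textbf{113}, 230601 (2014).
\bibitem{zechner} C. Zechner and H. Koeppl, PLoS Comput. Biol. \textbf{10}, e1003942 (2014).
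\bibitem{mjolsness} E. Mjolsness, D. Orendorff, P. Chatelain, and P. Koumoutsakos, J. Chem. Phys. \textbf{130}, 144110 (2009).
\bibitem{berenbrink} P. Berenbrink, D. Hammer, D. Kaaser, U. Meyer, M. Penschuck, and H. Tran, \emph{Simulating population protocols in sub-constant time per interaction}, in Proc. 28th European Symposium on Algorithms (2020).
\bibitem{petrack} J. Petrack and D. Doty, \emph{Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction}, arXiv:2508.04079 (2025).
\bibitem{solan} R. Solan and G. Getz, \emph{An exact tau-leaping method}, arXiv:2509.12631 (2025).
\bibitem{jensen} A. Jensen, Skand. Aktuarietidskr. \textbf{36}, 87 (1953).
\bibitem{beentjes} C. H. L. Beentjes and R. E. Baker, \emph{Uniformisation techniques for stochastic simulation of chemical reaction networks}, arXiv:1811.00948 (2018).
\bibitem{devroye} L. Devroye, \emph{Non-Uniform Random Variate Generation} (Springer, 1986), Chaps. IX and X.
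\bibitem{mitrophanov} A. Yu. Mitrophanov, J. Appl. Probab. \textbf{42}, 1003 (2005).
\bibitem{thiede} E. Thiede, B. Van Koten, and J. Weare, \emph{Sharp entrywise perturbation bounds for Markov chains}, arXiv:1410.1431 (2014).
\bibitem{nummelin} E. Nummelin, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{43}, 309 (1978).
\bibitem{asmussen} S. Asmussen and A. Hobolth, \emph{Markov bridges, bisection and variance reduction}, in Monte Carlo and Quasi-Monte Carlo Methods 2010 (Springer, 2012).
\bibitem{mykland} P. Mykland, L. Tierney, and B. Yu, J. Am. Stat. Assoc. \textbf{90}, 233 (1995).
\bibitem{novak} E. Novak, \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis} (Springer, 1988).
\end{thebibliography}

\end{document}
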